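\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}
\title{On the Fluxes and the Multiplicity of Radial Solutions\\ of Chern-Simons Systems of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entire radial solutions of the self-dual relativistic Chern-Simons system for a simple Lie algebra of any rank $n$. Besides the topological vacuum there are $2^n-1$ vacua, and solutions tending to one of them are labelled by their decay exponents, or equivalently by their fluxes. For each of these vacua we prove that all admissible exponents are attained, except for a set of finite Lebesgue measure. The exponents do not determine the solution: for ${\rm SU}(n+1)$ we find $n!$ solutions with the same fluxes, for all large fluxes in an open cone. Finally, we show that the conjecture of Huang and Lin on mixed-type ${\rm SU}(3)$ solutions fails for all vortex numbers, but holds up to an exponentially small interval when $N_2=0$ and $N_1$ is large.
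\end{abstract}

\section{Introduction}

Self-dual Chern-Simons vortices go back to the Abelian model of Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. With one vortex point, this model leads to
\begin{equation}\label{abel}
\Delta u+e^u(1-e^u)=4\pi N\delta_0\quad\text{in }\R^2.
\end{equation}
Chan-Fu-Lin \cite{CFL} proved that \eqref{abel} has a radial solution with $u=-\beta\log r+O(1)$ at infinity if and only if $\beta>2N+4$, and that this solution is unique.

This paper concerns the same questions for the non-Abelian model of Kao-Lee \cite{KL} and Dunne \cite{D}. Its self-dual equations reduce to
\begin{equation}\label{sys}
\Delta u_a+\sum_{b=1}^nK_{ab}e^{u_b}\Big(1-\sum_{c=1}^nK_{bc}e^{u_c}\Big)=4\pi N_a\delta_0\quad\text{in }\R^2,\qquad a=1,\dots,n,
\end{equation}
where $N_a\ge0$ and $K$ is the Cartan matrix of a simple Lie algebra. We allow a larger class of matrices:
\begin{itemize}
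\item[(K)] $K=SP$, where $P$ is diagonal and positive, and $S$ is symmetric, positive definite and irreducible, with $S_{ab}\le0$ for $a\ne b$.
\end{itemize}

For $J\subset\{1,\dots,n\}$, let $\rho^J\in\R^n$ be the vector with $(K\rho^J)_a=1$ for $a\in J$ and $\rho^J_a=0$ for $a\notin J$. These $2^n$ vectors are the vacua of the model. Let $L$ be the complement of $J$, and let $\beta\in(2,\infty)^L$. We say that a radial solution is {\bf of type $(J,\beta)$} if, as $r=|x|\to\infty$,
$$
e^{u_a(r)}\to\rho^J_a\quad(a\in J),\qquad u_a(r)=-\beta_a\log r+O(1)\quad(a\in L).
$$
It is {\bf topological} if $L=\emptyset$, {\bf non-topological} if $J=\emptyset$, and of {\bf mixed type} otherwise. The condition $\beta_a>2$ says that $e^{u_a}$ is integrable. Prescribing $\beta$ amounts to prescribing the magnetic fluxes of the decaying components.

Topological solutions were found by Yang \cite{Y} in every rank. Huang-Lin \cite{HL1,HL2} proved that in rank two every entire radial solution is of one of the above types. This raised the question of which $\beta$ occur. The results known to us are all in rank two.
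\begin{itemize}
\item Ao-Lin-Wei \cite{ALW1,ALW2} obtained non-topological solutions near those of the Toda system, also for separated vortex points.
\item For ${\rm SU}(3)$, Choe-Kim-Lin \cite{CKL1,CKL2} used degree theory to obtain non-topological solutions for $\beta$ in a half-strip contained in $-4N_1-2N_2-6<\beta_2-\beta_1<2N_1+4N_2+6$. They showed that a priori bounds fail on its boundary.
\item Chen-Lin \cite{CL1,CL2} extended this to a class of $2\times2$ matrices which contains $B_2$ but not $G_2$. They expected the half-strip to be the whole range for ${\rm SU}(3)$; see also \cite{KLL}.
\item Choe-Kim-Lin \cite{CKL3,CKL4} obtained radial mixed-type solutions for $\beta$ above a threshold. See \cite{CKLL} for separated vortex points.
\end{itemize}

Our main result determines the range, up to a set of finite measure, for every rank and every vacuum.

\begin{theorem}\label{thm1}
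Assume {\rm(K)} and $N_a\ge0$. There are $c,\Lambda_0>0$ with the following property. If $J\ne\{1,\dots,n\}$ and $\beta\in(2,\infty)^L$ satisfies
$$
|\beta|\ge\Lambda_0\qquad\text{and}\qquad \beta_a\ge2+e^{-c|\beta|}\quad(a\in L),
$$
then \eqref{sys} has an entire radial solution of type $(J,\beta)$.
\end{theorem}

\begin{corollary}
For each $J\ne\{1,\dots,n\}$, the set of $\beta\in(2,\infty)^L$ for which there is no radial solution of type $(J,\beta)$ is contained in a set of finite Lebesgue measure.
\end{corollary}

Our second result shows that the uniqueness theorem of \cite{CFL} has no non-Abelian analogue, and that the number of solutions grows factorially with the rank. For $I\subset\{1,\dots,n\}$, let $W_I$ be the subgroup of the Weyl group generated by the simple reflections with indices in $I$.

\begin{theorem}\label{thm2}
Let $K$ be the Cartan matrix of a simple Lie algebra, $I\ne\{1,\dots,n\}$, and $0<\vartheta\le1$. There are $\eta_1,\Lambda_1>0$ with the following property. Suppose that $|\beta|\ge\Lambda_1$ and that, for some $d\in[\vartheta,\eta_1|\beta|]$,
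$$
\beta_a-2\ge\vartheta d\quad(1\le a\le n),\qquad \beta_a-2\le d\quad(a\in I).
$$
Then \eqref{sys} has at least $|W_I|$ distinct radial solutions of type $(\emptyset,\beta)$.
\end{theorem}

For ${\rm SU}(n+1)$ and $I=\{2,\dots,n\}$ this gives $n!$ solutions. It applies whenever $\beta_2,\dots,\beta_n>2$ are fixed and $\beta_1$ is large. Taking $d=\eta_1|\beta|$, it also applies to all large $\beta$ in an open cone.

Next we consider ${\rm SU}(3)$, where $K=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. Huang and Lin \cite{HL1} conjectured that for every $\beta>2$ there is a radial solution with
\begin{equation}\label{mixed}
u_1(r)\to\log\tfrac12,\qquad u_2(r)=-\beta\log r+O(1)\qquad\text{as }r\to\infty.
\end{equation}
By \cite{CKL3,CKL4}, such a solution exists for every $\beta>N_1+2N_2+4$. The next theorem concerns the remaining interval.

\begin{theorem}\label{thm3}
Consider the ${\rm SU}(3)$ system with non-negative integers $N_1,N_2$.
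\begin{itemize}
\item[(1)] There is $\beta_*=\beta_*(N_1,N_2)>2$ such that no radial solution satisfies \eqref{mixed} with $2<\beta<\beta_*$.
\item[(2)] If $N_2=0$ and $N_1$ is large, then for every $\beta\ge2+e^{-N_1/200}$ there is a radial solution satisfying \eqref{mixed}.
\end{itemize}
\end{theorem}

Thus the conjecture is false for all vortex numbers, but no gap is uniform in them, and the threshold of \cite{CKL3,CKL4} is not the end of the range. We do not determine the exceptional set in Theorem \ref{thm1} exactly, we prove no upper bound on the number of solutions, and we do not treat separated vortex points.

The proofs rest on one observation. In terms of $Z=ru'+\one+r(\one-Ke^u)$, the radial system becomes a first order system in which $Z$ solves a cooperative linear equation forwards in $r$, and $u$ solves a cooperative equation backwards. This allows a fixed point argument which uses neither integrability nor blow-up analysis. The solutions it produces consist of concentric walls, and at each wall some components leave their vacuum values. The picture of a soliton of large flux as a ring-shaped wall comes from the physics of the Abelian model \cite{JLW,KLL2}. The extra solutions in Theorem \ref{thm2} arise from scattering in the Toda lattice \cite{M,K2} far outside the walls. In rank two, reflections of the exponents by bubbles at infinity already appear in \cite{CKL1,CKL2,CL2}.

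In Sect. 2 we introduce the first order system. In Sect. 3 we set up a truncated problem and estimate its solutions. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sects. 4, 5 and 6.

\section{A FIRST ORDER SYSTEM}

Replacing $e^u$ by $Pe^u$ turns $K$ into $S$, so from now on $K$ is symmetric. Products and inequalities of vectors are componentwise, $\one=(1,\dots,1)$, and $y\cdot z$ is the Euclidean product. We put
$$
\langle y,z\rangle=y\cdot K^{-1}z,\qquad \|y\|^2=\langle y,y\rangle,\qquad \rho=K^{-1}\one .
$$
By (K), all entries of $K^{-1}$ are positive, and every principal submatrix $K_{AA}$ has a non-negative inverse. It follows that
\begin{equation}\label{rho}
1/K_{aa}\le\rho^A_a\le\rho^B_a\le\rho_a\qquad\text{for }a\in A\subset B.
\end{equation}

For a radial $u$, let $w=\one-Ke^u$ and $Z=ru'+\one+rw$. Differentiation gives
$$
Z'-\one+K(e^uZ)=(ru')'+rK(e^uw).
$$
The right hand side vanishes exactly when \eqref{sys} holds for $r>0$. We are thus led to the system
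\begin{equation}\label{first}
Z'=\one-K(\sigma Z),\quad Z(0)=2N+\one,\qquad u'=\frac{Z-\one}{r}-\one+K\sigma .
\end{equation}
Every radial solution of \eqref{sys} solves \eqref{first} with $\sigma=e^u$. Conversely, suppose that \eqref{first} holds with $\sigma=e^u=O(r^{-1/2})$ near $0$. Then $u'=2N/r+O(r^{-1/2})$, so $u$ solves \eqref{sys}, including the Dirac masses.

We shall also use \eqref{first} with other locally integrable $\sigma\ge0$, and then solutions are absolutely continuous. Since $K_{ab}\le0$ for $a\neq b$, the equation for $Z$ preserves positivity. Also $(\rho\cdot Z)'=\rho\cdot\one-\sigma\cdot Z$. Hence
\begin{equation}\label{Zpos}
Z_a(r)\ge\exp\Big(-K_{aa}\int_0^r\sigma_a\Big),\qquad \rho\cdot Z(r)\le\rho\cdot Z(0)+r\,\rho\cdot\one .
\end{equation}
With $m(r)=\int_0^r\sigma Z$, the system \eqref{first} gives
\begin{equation}\label{mass}
Z=2N+\one+r\one-Km,\qquad (K^{-1}u)'=\frac{2K^{-1}N-m}{r}+\sigma .
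\end{equation}

The next lemma provides an upper barrier. For $r_*\in(0,1)$, let $z_*=\frac12$ on $(0,r_*]$ and $z_*=0$ on $(r_*,\infty)$. Define $g$ by
$$
\frac1{g(r)}=\int_r^\infty\exp\Big(\int_r^t\Big(\frac{z_*(\tau)-1}{\tau}-1\Big)d\tau\Big)dt .
$$

\begin{lemma}\label{barrier}
We have $g\ge1$ on $(0,\infty)$, $g\le2$ on $[1,\infty)$, and $g=O(r^{-1/2})$ near $0$. If $r_*$ is small enough, then $0\le\sigma\le g\rho$ implies $Z_a\ge z_*$ for all $a$.
\end{lemma}

\begin{proof}
Clearly $1/g\le1$. For $r\ge r_*$ we have $1/g(r)=rG(r)$, where $G(r)=\int_0^\infty e^{-t}(r+t)^{-1}dt$. Jensen's inequality gives $G(r)\ge1/(r+1)$. For $r\le r_*$ we have $1/g(r)\ge e^{-1}(r/r_*)^{1/2}r_*G(r_*)$. Hence $\int_0^{r_*}g\le2e/G(r_*)$, which tends to $0$ as $r_*\to0$. The last claim now follows from \eqref{Zpos}.
\end{proof}

We fix such an $r_*$. Next we describe the limiting profile of $m$. Fix $J$ with $L\ne\emptyset$. Given radii $R\in(0,\infty)^L$, put $R_a=\infty$ for $a\in J$, and let
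$$
A(r)=\{a:R_a>r\},\qquad \bar m(r)=\int_0^r\rho^{A(t)}dt,\qquad \bar Z=r\one-K\bar m .
$$
Let $\widetilde K$ be the inverse of the block $(K^{-1})_{LL}$.

\begin{lemma}\label{profile}
\begin{itemize}
\item[(1)] The map $R\mapsto M=\bar m_L(\infty)$ is a homeomorphism of $(0,\infty)^L$, and $M_a/\rho_a\le R_a\le K_{aa}M_a$.
\item[(2)] $\bar Z_a=0$ on $(0,R_a)$ for every $a$. For $a\in L$ and $r>R_a$, we have $\bar Z_a-r\bar Z_a'\le-(\widetilde KM)_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The map is continuous, and the inequalities follow from \eqref{rho}. So the map is proper. Given $M$, the radii are recovered uniquely as follows. Integrate $\bar m'=\rho^A$, starting with $A=\{1,\dots,n\}$, and delete $a\in L$ from $A$ when $\bar m_a$ reaches $M_a$.

(2) We have $\bar Z'=\one-K\rho^{A(r)}$, whose $a$-th entry vanishes for $r<R_a$. For $r>R_a$ this entry is $1+\sum_{b\ne a}|K_{ab}|\rho_b^{A(r)}$, which is non-increasing by \eqref{rho}. So $\bar Z_a-r\bar Z_a'$ is non-decreasing on $(R_a,\infty)$. For large $r$ we have $\bar Z-r\bar Z'=-Ky$ with $y=\bar m-r\rho^J$. Since $y_L=M$ and $(Ky)_J=0$, we get $(Ky)_L=\widetilde KM$.
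\end{proof}

\section{A TRUNCATED PROBLEM AND A PRIORI ESTIMATES}

Let $\beta\in(2,\infty)^L$, extended by $0$ on $J$. Put
$$
\Lambda=|\beta|,\qquad M^0=\big(K^{-1}(\beta+2N)\big)_L,\qquad \mathcal B=\{M\in\R^L:|M-M^0|\le\eta\Lambda\}.
$$
Since $K^{-1}$ has positive entries, every $M^0_a$ is comparable to $\Lambda$. So for small $\eta$ there is $T=T(K,N)\ge1$ such that the radii $R=R(M)$ of Lemma \ref{profile} satisfy
$$
\Lambda/T\le R_a\le T\Lambda\qquad(a\in L,\ M\in\mathcal B).
$$
We shall choose, in this order, $r_0\ge2$ large, $\kappa\le1$ small, $\eta$ small, and $\Lambda$ large. The letters $C$ and $c$ denote positive constants which depend only on $K$ and $N$. In particular, they do not depend on $r_0,\kappa,\eta$, once $\Lambda$ is large in terms of these.

Put $r_1=2T\Lambda$, $\delta=e^{-\kappa\Lambda/20}$ and $k_a=1/(2K_{aa})$. For $a\in L$ and $r\ge R_a$, let
$$
B_a(r)=k_a\exp\big(-\tfrac18\min\{r-R_a,\kappa\Lambda\}\big)\min\{1,(r_1/r)^{2+\delta}\}.
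$$
For large $\Lambda$,
\begin{equation}\label{Bint}
\sup_{r\ge R_a}(1+r-R_a)B_a(r)+\int_{R_a}^\infty(1+r-R_a)B_a(r)\,dr\le C .
\end{equation}

Let $\mathcal X$ be the set of continuous $s:(0,\infty)\to\R^n$ with $0\le s\le g\rho$, with the topology of locally uniform convergence. To each $(s,M)\in\mathcal X\times\mathcal B$ we associate the following functions. First,
$$
\sigma_a=\begin{cases}s_a&\text{on }(0,r_0),\\ \max\{s_a,k_a\}&\text{on }[r_0,R_a),\\ \min\{s_a,B_a\}&\text{on }[R_a,\infty),\end{cases}
$$
so that $0\le\sigma\le g\rho$. Let $Z$ solve the linear equation in \eqref{first}, and let $m=\int_0^r\sigma Z$. Put $\widetilde Z_a=\min\{Z_a,r/2\}$ on $[r_0,R_a)$ and $\widetilde Z_a=Z_a$ elsewhere. Let
$$
h_a=\frac{\widetilde Z_a-1}{r}-1+\sum_{b\ne a}K_{ab}\sigma_b .
$$
Note that $h_a\le-\frac12$ on $[r_0,R_a)$. For $r<R_a$, define $u_a$ by
\begin{equation}\label{bern}
e^{-u_a(r)}=2K_{aa}\exp\Big(\int_r^{R_a}h_a\Big)+K_{aa}\int_r^{R_a}\exp\Big(\int_r^th_a\Big)dt ,
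\end{equation}
where the first term is zero if $a\in J$. Then $u_a'=h_a+K_{aa}e^{u_a}$ on $(0,R_a)$. For $a\in L$ we have $e^{u_a(R_a)}=k_a$, and we continue $u_a$ to $r\geq R_a$ by $u_a'=h_a+K_{aa}\sigma_a$. Finally, let
$$
\hat s_a=e^{u_a}\ \text{ on }(0,R_a),\qquad \hat s_a=\min\{e^{u_a},B_a\}\ \text{ on }[R_a,\infty).
$$

\begin{lemma}\label{map}
We have $e^{u_a}\le g\rho_a$ on $(0,R_a)$ and $e^{u_a}\ge k_a$ on $[r_0,R_a)$. The map $(s,M)\mapsto\hat s$ is continuous from $\mathcal X\times\mathcal B$ into a compact subset of $\mathcal X$. The vectors $m_L(\infty)$, $m(r_1)$, $u(r_1)$ and $\sigma(r_1)$ depend continuously on $(s,M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier} and $K\rho=\one$,
$$
h_a\ge h_*:=\frac{z_*-1}{r}-1-(K_{aa}\rho_a-1)g .
$$
The function $y_*=1/(\rho_ag)$ satisfies $y_*'=-h_*y_*-K_{aa}$ and $y_*\le2K_{aa}$. Also $h_*\le-1$. So $y_*$ is at most the right hand side of \eqref{bern} with $h_*$ in place of $h_a$. This proves the upper bound. The lower bound follows from \eqref{bern} and $h_a\le-\frac12$. In particular $\hat s\in\mathcal X$.

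The functions $\hat s$ are uniformly Lipschitz on compact subsets of $(0,\infty)$, which gives compactness. If $(s,M)$ converges, then $\sigma$ converges almost everywhere and is dominated by $g\rho\in L^1_{loc}[0,\infty)$. So $Z$ converges locally uniformly. The continuity claims follow by dominated convergence. At infinity we use $h_a\le-\frac12$ for $a\in J$, and $\sigma_aZ_a=O(r^{-1-\delta})$ for $a\in L$.
\end{proof}

\begin{lemma}\label{Zbound}
For large $\Lambda$ and all $(s,M)\in\mathcal X\times\mathcal B$:
\begin{itemize}
\item[(1)] $Z_a\le C$ on $[2r_0,R_a)$, and $Z_a\le C(1+r-R_a)$ on $[R_a,\infty)$.
\item[(2)] $|m-\bar m|+|Z-\bar Z|\le C$ on $[2r_0,\infty)$. In particular, $|m_L(r)-M|\le C$ for $r\geq r_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_l$ be the distinct finite values of the $R_a$. Put $t_0=r_0$, $t_{l+1}=\infty$, $A_j=A(t_j)$ and $\ell_j=\rho^{A_j}\cdot Z$. By \eqref{first},
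\begin{equation}\label{ell}
\ell_j'\le C-\sum_{a\in A_j}\sigma_aZ_a+C\sum_{b\notin A_j}\sigma_bZ_b .
\end{equation}

(1) For $j=0$ the last sum is empty, and $\ell_0'\le C-c\ell_0$ on $[r_0,t_1)$. Since $\ell_0(r_0)\le Cr_0$, we get $\ell_0\le C$ on $[2r_0,t_1]$. After $t_1$ we still have $\ell_0'\le C$. This gives the second bound in (1) for $a\notin A_1$, and $\ell_1(t_1)\le C$.

Now let $j\ge1$. Suppose that $\ell_j(t_j)\le C$ and that the second bound holds for all $b\notin A_j$. By \eqref{Bint}, the last sum in \eqref{ell} is bounded on $[t_j,\infty)$. Hence $\ell_j'\le C-c\ell_j$ on $[t_j,t_{j+1})$, and $\ell_j'\le C$ afterwards. So $\ell_j\le C$ on $[t_j,t_{j+1})$, and $\ell_j\le C(1+r-t_{j+1})$ afterwards. As $\ell_{j+1}\le\ell_j$, the induction continues.

(2) Let $e=m-\bar m$. By \eqref{mass}, $Ke=Z(0)-Z+\bar Z$. For $a\in A(r)$, part (1) and Lemma \ref{profile} give $|(Ke)_a|\le C$. For $b\notin A(r)$, part (1) and \eqref{Bint} give $|e_b(r)-e_b(R_b)|\le C$. Since each $K_{A_jA_j}$ is invertible, induction on $j$ shows that $e$ is bounded.
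\end{proof}

We now show that at a fixed point the truncations are inactive up to $r_1$.

\begin{proposition}\label{prop}
One can choose $r_0,\kappa,\eta$, depending only on $K$ and $N$, so that the following holds for large $\Lambda$. If $(s,M)\in\mathcal X\times\mathcal B$ and $\hat s=s$, then $(u,Z,\sigma)$ satisfies \eqref{first} on $(0,\infty)$. Moreover $\sigma=e^u$ on $(0,r_1]$, and
\begin{equation}\label{deep}
u_a(r_1)\le\log k_a-\tfrac3{16}\kappa\Lambda\qquad(a\in L).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{map}, $\sigma_a=e^{u_a}$ on $(0,R_a)$. Also $\sigma_a=\min\{e^{u_a},B_a\}$ on $[R_a,\infty)$. Hence $u'=(\widetilde Z-\one)/r-\one+K\sigma$ on $(0,\infty)$.

{\it Step 1. We show that $P(r)=\int_0^rt\|w\|^2dt$ satisfies $P(2r_0)\le C$, where $w=\one-Ke^u$.}

Let $X=Z-\one$. On $(0,t_1)$ we have $\sigma=e^u$, and therefore
$$
X'=w-K(\sigma X),\qquad (rw)'=w-K\big(\sigma(\widetilde Z-\one-rw)\big).
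$$
These equations give the Pohozaev identity
$$
\big(\|X\|^2-2\langle rw,X\rangle\big)'=-2r\|w\|^2-2\sum_a\sigma_a(Z_a-1)(Z_a-\widetilde Z_a).
$$
The last sum is non-negative, because $Z_a\ne\widetilde Z_a$ implies $Z_a>r/2\ge1$. As $r\to0$ we have $rw\to0$ and $X\to2N$. Hence $P\le2\|N\|^2+\langle rw,X\rangle$. By Lemma \ref{Zbound}(1), there is $C_0=C_0(K,N)$ with
$$
P\le C_0+C_0\sqrt{rP'}\qquad\text{on }[2r_0,4r_0].
$$
If $P(2r_0)>C_0$, we integrate $P'/(P-C_0)^2\ge1/(C_0^2r)$ over this interval. This gives $P(2r_0)\le C_0+C_0^2/\log2$.

{\it Step 2. We choose $r_0$ so that $\widetilde Z=Z$.}

By Step 1 and the Cauchy-Schwarz inequality, $\int_{r_0/2}^{2r_0}\|w\|\,dr\le C$. Since $\sigma=\rho-K^{-1}w$ on $(0,t_1)$, the function $\ell_0=\rho\cdot Z$ satisfies
$$
\ell_0'=\rho\cdot\one-\ell_0+\langle w,Z\rangle\le C-(1-C\|w\|)\ell_0 .
$$
By Gronwall's inequality and \eqref{Zpos}, $\ell_0\le C(r_0e^{-r_0/2}+1)\le C$ on $[r_0,2r_0]$. Together with Lemma \ref{Zbound}(1), this gives $Z_a\le C_1$ on $[r_0,R_a)$, with $C_1$ independent of $r_0$. We fix $r_0=\max\{2,2C_1\}$. Then $\widetilde Z=Z$, and \eqref{first} holds.

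{\it Step 3. We show that, for $a\in L$,}
\begin{equation}\label{descent}
u_a(r)\le\log k_a-\tfrac14(r-R_a)\qquad\text{on }[R_a,R_a+\kappa\Lambda].
\end{equation}

On this interval $Z_a\le C(1+\kappa\Lambda)$. We fix $\kappa$ so small that this is at most $\Lambda/(4T)\le r/4$ for large $\Lambda$. Since $K_{aa}\sigma_a\le\frac12$, we get $u_a'\le\frac14-1+\frac12=-\frac14$.

{\it Step 4. We show that $u_a\le\log k_a-\frac3{16}\kappa\Lambda$ on $[R_a+\kappa\Lambda,r_1]$ for $a\in L$.}

Let $\nu(r)=\sigma(r)-\rho^{A(r)}$. We claim that the integral of $\nu$ over any subinterval of $[t_1,r_1]$ is bounded by $C$. It suffices to consider a subinterval on which $A(r)=A$ is constant. For $b\notin A$ the claim follows from \eqref{Bint}. For $b\in A$ we have
$$
(K\nu)_b=u_b'-\frac{Z_b-1}{r}.
$$
Here $u_b$ and $Z_b$ are bounded by Lemmas \ref{map} and \ref{Zbound}, and $r_1/t_1\le2T^2$. So the integral of $(K\nu)_b$ is bounded. The claim follows since $K_{AA}$ is invertible.

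Now let $a\in L$ and $r>R_a$. Using $\bar Z'=\one-K\rho^{A(r)}$, Lemma \ref{Zbound}(2) and Lemma \ref{profile}(2), we obtain
$$
u_a'=\frac{Z_a-1}{r}-\bar Z_a'+(K\nu)_a\le\frac{C-(\widetilde KM)_a}{r}+(K\nu)_a .
$$
Since $\widetilde KM^0=\beta+2\widetilde K(K^{-1}N)_L$, we have $(\widetilde KM)_a\ge-C-C\eta\Lambda$. Integrating from $R_a+\kappa\Lambda$ and using \eqref{descent}, we get
$$
u_a(r)\le\log k_a-\tfrac14\kappa\Lambda+C+C\eta\Lambda\qquad\text{for }R_a+\kappa\Lambda\le r\le r_1 .
$$
We fix $\eta\le\kappa/(32C)$, and Step 4 follows for large $\Lambda$.

Steps 3 and 4 give \eqref{deep}, and they show that $e^{u_a}\le B_a$ on $[R_a,r_1]$. Thus $\sigma=e^u$ on $(0,r_1]$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm1}}

We take $c=\kappa/20$ in the statement, so that $\beta_a\ge2+\delta$ for $a\in L$.

{\it Step 1. We find a fixed point.}

Consider the map
$$
(s,M)\longmapsto\big(\hat s,\ M^0+M-m_L(\infty)\big).
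$$
By Lemmas \ref{map} and \ref{Zbound}(2), for large $\Lambda$ it maps the closed convex set $\mathcal X\times\mathcal B$ continuously into a compact subset of itself. The Schauder-Tychonoff theorem gives a fixed point. There $\hat s=s$ and $m_L(\infty)=M^0$, so Proposition \ref{prop} applies.

{\it Step 2. We show that $\sigma=e^u$ on $[r_1,\infty)$ as well.}

By \eqref{mass} and the definition of $M^0$,
$$
(K^{-1})_{LL}\Big(u_L'+\frac\beta r\Big)+(K^{-1})_{LJ}u_J'=\frac{m_L(\infty)-m_L(r)}{r}+\sigma_L .
$$
For $a\in L$ and $r\ge r_1$ we have $\sigma_a\le Ce^{-\kappa\Lambda/8}(r_1/r)^{2+\delta}$ and $Z_a\le Cr$. Hence the right hand side has $L^1(r_1,\infty)$ norm at most
$$
Cr_1^2e^{-\kappa\Lambda/8}\delta^{-2}=C\Lambda^2e^{-\kappa\Lambda/40}.
$$
By Lemma \ref{map}, $|u_J|\le C$ on $[r_1,\infty)$. Therefore
\begin{equation}\label{tail}
\big|u_a(r)-u_a(r_1)+\beta_a\log(r/r_1)\big|\le C\qquad(a\in L,\ r\ge r_1).
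\end{equation}
By \eqref{deep} and $\beta_a\ge2+\delta$, this gives $e^{u_a}\le B_a$ on $[r_1,\infty)$ for large $\Lambda$. So $\sigma=e^u$ everywhere, and $u$ is an entire radial solution of \eqref{sys}. By \eqref{tail}, $u_a=-\beta_a\log r+O(1)$ for $a\in L$.

{\it Step 3. We show that $e^{u_J}\to\rho^J_J$.}

Let $\overline x$ and $\underline x$ be the componentwise upper and lower limits of $e^{u_J}$ at infinity. For $a\in J$ the function $Z_a$ is bounded, so
$$
h_a=-1-\sum_{b\in J\setminus\{a\}}|K_{ab}|e^{u_b}+o(1).
$$
Then \eqref{bern} gives
$$
K_{aa}\overline x_a\le1+\sum_{b\in J\setminus\{a\}}|K_{ab}|\overline x_b,\qquad K_{aa}\underline x_a\ge1+\sum_{b\in J\setminus\{a\}}|K_{ab}|\underline x_b .
$$
That is, $K_{JJ}\overline x\le\one\le K_{JJ}\underline x$. Since $K_{JJ}^{-1}\ge0$, we conclude that $\overline x\le\rho^J_J\le\underline x$. \qed

\section{PROOF OF THEOREM \ref{thm2}}

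Here $J=\emptyset$. The symmetrized matrix is the Gram matrix $K_{ab}=(\alpha_a,\alpha_b)$ of a system of simple roots in a Euclidean space $\mathfrak a$. We identify $y\in\mathfrak a$ with the vector $y_a=(\alpha_a,y)$. Then $\|\cdot\|$ is the norm of $\mathfrak a$, the root $\alpha_b$ is the $b$-th column of $K$, and the closed Weyl chamber is $\{y\ge0\}$.

Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the split real Lie algebra, with $\mathfrak a\subset\mathfrak p$. Extend $\|\cdot\|$ to $\mathfrak p$ by a multiple of the Killing form. Choose root vectors $E_a,F_a$ for $\pm\alpha_a$ such that
$$
[E_a,F_a]=\alpha_a,\qquad E_a+F_a\in\mathfrak p,\qquad E_a-F_a\in\mathfrak k .
$$
We use the following standard facts. Under the compact group with Lie algebra $\mathfrak k$, each $X\in\mathfrak p$ is conjugate to exactly one point $\lambda(X)$ of the closed chamber. On $\mathfrak a$, $\lambda$ is invariant under the Weyl group. Moreover,
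\begin{equation}\label{lip}
\|\lambda(X)-\lambda(X')\|\le\|X-X'\|,
\end{equation}
which is a consequence of Kostant's convexity theorem \cite{K1}. For ${\rm SU}(n+1)$, \eqref{lip} is the Hoffman-Wielandt inequality for symmetric matrices.

Put $\mu=\beta-2\cdot\one$. Choose $\varepsilon=\varepsilon(\vartheta)\le1$ such that $\|y\|\le2\varepsilon d$ implies $|y_a|\le\vartheta d/2$ for all $a$. Let $\mathcal D=\{\mu':\|\mu'-\mu\|\le\varepsilon d\}$, a ball in the open chamber. Fix $\omega\in W_I$. The vector $\omega\mu-\mu$ depends linearly on $(\mu_a)_{a\in I}$ alone, so
\begin{equation}\label{close}
|\omega\mu'-\mu|\le Cd\qquad(\mu'\in\mathcal D).
\end{equation}

For $r\ge r_1$ we use the variables $\tau=\log(r/r_1)$ and $v=u+2(\log r)\one$. Then \eqref{sys} becomes a perturbed Toda lattice,
\begin{equation}\label{toda}
\ddot v=-Ke^v+p,\qquad p=r^{-2}K(e^v\,Ke^v).
\end{equation}

\begin{lemma}\label{scatter}
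Let $\eta_1$ be small and $\Lambda$ large. Suppose that $v_a(0)\le-\kappa\Lambda/8$ for all $a$, and that $\dot v(0)=-\omega\mu'$ with $\mu'\in\mathcal D$. Then the solution of \eqref{toda} exists for all $\tau\ge0$, and $v=-\mu''\tau+O(1)$, where $\|\mu''-\mu'\|\le\varepsilon d$. The vector $\mu''$ depends continuously on $(v(0),\mu')$.
\end{lemma}

\begin{proof}
{\it Step 1. The Lax equation.} Following \cite{M,K2}, put
$$
\mathcal L=\dot v+\sum_ae^{v_a/2}(E_a+F_a)\in\mathfrak p,\qquad \mathcal A=\frac12\sum_ae^{v_a/2}(E_a-F_a)\in\mathfrak k .
$$
Then $\|\mathcal L\|^2=\|\dot v\|^2+2\sum_ae^{v_a}$, and \eqref{toda} gives $\dot{\mathcal L}=[\mathcal L,\mathcal A]+p$. Let $Q(\tau)=\int_0^\tau\|p\|$. Conjugating by the flow of $\mathcal A$ and using \eqref{lip}, we get
\begin{equation}\label{drift}
\|\lambda(-\mathcal L(\tau))-\lambda(-\mathcal L(\tau'))\|\le|Q(\tau)-Q(\tau')| .
\end{equation}

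{\it Step 2. We show that $Q\le\varepsilon d/4$.}

By \eqref{close}, $\dot v_a(0)\le C_2d$ for all $a$, with $C_2=C_2(K)\ge 1$. Put $\tau_0=\kappa\Lambda/(40C_2d)$. Suppose that $\tau\le\tau_0$ and that all $v_a\le-\kappa\Lambda/16$ up to time $\tau$. Then $|\ddot v|\le Ce^{-\kappa\Lambda/16}$, so $\dot v_a\le2C_2d$, because $d\ge\vartheta$ and $\Lambda$ is large. It follows that $v_a<-\kappa\Lambda/16$ on all of $[0,\tau_0]$. Hence $Q(\tau_0)\le\varepsilon d/8$ for large $\Lambda$.

Now let $\tau\ge\tau_0$, and suppose that $Q(\tau)\le\varepsilon d/2$. By \eqref{drift}, $\|\mathcal L\|\le C\Lambda$ on $[0,\tau]$. So $|\dot v|\le C\Lambda$ and $|e^v|\le C\Lambda^2$ there. Since $r\ge\Lambda e^\tau$, we get $r^{-2}|Ke^v|\le Ce^{-2\tau}$. If $\eta_1$ is small, then $\tau_0$ is large and this is at most $\frac12$ after $\tau_0$. Then \eqref{toda} gives $K^{-1}\ddot v\le-\frac12e^v$, and so $\int_{\tau_0}^\tau|e^v|\le C\Lambda$. Therefore
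$$
Q(\tau)-Q(\tau_0)\le C\Lambda e^{-2\tau_0}=Cd\cdot\frac\Lambda d\exp\Big(-\frac{\kappa\Lambda}{20C_2d}\Big)\le\frac{\varepsilon d}8,
$$
provided that $\eta_1$ is small, since $\Lambda/d\ge1/\eta_1$. By continuity, the solution exists for all $\tau$ and $Q\le\varepsilon d/4$.

{\it Step 3. The limit.} By Step 2, $e^v$ and $p$ are integrable, so $\dot v$ has a limit $-\mu''$. Since $e^v$ is integrable and $\dot v$ is bounded, $e^v\to0$ and $\mu''\ge0$. Hence $\lambda(-\mathcal L(\tau))\to\mu''$. Also $\lambda(\omega\mu')=\mu'$ and $\|\mathcal L(0)+\omega\mu'\|\le Ce^{-\kappa\Lambda/16}$. So \eqref{lip} and \eqref{drift} give $\|\mu''-\mu'\|\le\varepsilon d$.

In particular $\mu_a''\ge\vartheta d/2$. Thus $e^v$ decays exponentially, and $v=-\mu''\tau+O(1)$. Finally, Step 2 gives $Q(\infty)-Q(\tau)\le C\Lambda e^{-2\tau}$ for $\tau\ge\tau_0$. So $\lambda(-\mathcal L(\tau))\to\mu''$ uniformly in the data, and $\mu''$ is continuous.
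\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Given $(s,M,\mu')\in\mathcal X\times\mathcal B\times\mathcal D$, let $\sigma,m,u,\hat s$ be as in Sect. 3. Let $\mu''$ be given by Lemma \ref{scatter} for the data
$$
v_a(0)=\min\{u_a(r_1)+2\log r_1,\,-\kappa\Lambda/8\},\qquad\dot v(0)=-\omega\mu' .
$$
Consider the continuous map
$$
(s,M,\mu')\longmapsto\Big(\hat s,\ \ M-m(r_1)+r_1\sigma(r_1)+K^{-1}(2N+2\cdot\one+\omega\mu'),\ \ \mu+\mu'-\mu''\Big).
$$
Its third entry lies in $\mathcal D$. By Lemma \ref{Zbound}(2) and \eqref{close}, its second entry is within $C+Cd$ of $M^0$. So this entry lies in $\mathcal B$ if $\eta_1$ is small and $\Lambda$ is large. The Schauder-Tychonoff theorem gives a fixed point.

By Proposition \ref{prop}, the corresponding $u$ solves \eqref{sys} for $r\le r_1$. By \eqref{deep}, $v(0)=u(r_1)+2(\log r_1)\one$. By \eqref{mass} and the fixed point equation for $M$,
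\begin{equation}\label{slope}
r_1u'(r_1)+2\cdot\one=2N+2\cdot\one-Km(r_1)+r_1K\sigma(r_1)=-\omega\mu' .
\end{equation}
So the solution of Lemma \ref{scatter} continues $u|_{(0,r_1]}$ to an entire solution of \eqref{sys}. The fixed point equation for $\mu'$ says that $\mu''=\mu$. Hence this solution is of type $(\emptyset,\beta)$.

The radius $r_1$ does not depend on $\omega$. By \eqref{slope}, the vector $-r_1u'(r_1)-2\cdot\one$ lies in the image of the open chamber under $\omega$. Therefore different $\omega\in W_I$ give different solutions. \qed

\section{PROOF OF THEOREM \ref{thm3}}

Now $K$ is the Cartan matrix of ${\rm SU}(3)$. Suppose that \eqref{first} holds with $\sigma_1=e^{u_1}$. By \eqref{mass},
\begin{equation}\label{psi}
\Big(u_2+\frac{u_1}2\Big)'=\frac{N_1+2N_2-\frac32m_2}{r}+\frac32\sigma_2 .
\end{equation}
Put $Y=Z_1-2r+4r\sigma_1$ and $\epsilon=\sigma_2(Z_2-4r\sigma_1)$. A direct computation gives
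\begin{equation}\label{Y}
Y'=2\sigma_1Y-1+\epsilon,\qquad u_1'=\frac{Y-1}{r}+1-2\sigma_1-\sigma_2 .
\end{equation}

\noindent{\bf Proof of (1).}
Let $u$ satisfy \eqref{mixed} with $2<\beta\le3$, and let $\sigma=e^u$. Constants depend only on $N_1,N_2$. By \cite[Theorem 1.1]{HL1}, entire radial solutions satisfy $u_1,u_2\le0$. Then \eqref{Zpos} gives $Z_a\ge e^{-2r}$, and so $u_a'\ge-4$.

{\it Step 1. There is $r_3=r_3(N_1,N_2)$ such that $\sigma_1\ge\frac18$ and $\sigma_2\le\frac14$ on $[r_3,\infty)$.}

By \eqref{mixed} and \eqref{psi}, $m_2(\infty)=\frac23(\beta+N_1+2N_2)\le C$. By \eqref{mass}, $Z_2\ge r-C$ and $Z_1\le r+C$. Hence $\int_0^\infty r\sigma_2\le C$ and $\int_0^\infty|\epsilon|\le C$. Since $u_2'\ge-4$, it follows that $\sigma_2\le C/r$.

Suppose that $Y<-\int_0^\infty|\epsilon|$ at some point. By \eqref{Y}, $Y$ then stays negative and tends to $-\infty$. Since $\sigma_1\to\frac12$, it does so exponentially fast. This contradicts $Y\ge-2r$. So $-C\le Y\le C-r+4r\sigma_1$, and Step 1 follows.

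{\it Step 2. We show that $\beta-2\ge c$.}

Let $E=r^2e^{u_2+u_1/2}$ and $\chi=rE'/E$. Then $\chi(0+)=2+N_1+2N_2$, and \eqref{sys} gives
$$
r\chi'=-\tfrac32r^2\sigma_2(1-2\sigma_2+\sigma_1)=-qE,\qquad\text{with }\tfrac34\le q\le9\ \text{ on }[r_3,\infty).
$$
So $\chi$ decreases to $2-\beta$ on $[r_3,\infty)$, and $E\to0$. On this interval, $\frac12\chi^2+9E$ is non-decreasing where $\chi\ge0$, and $\frac12\chi^2+\frac34E$ is non-decreasing where $\chi\le0$. Therefore
$$
\chi(r_3)^2+E(r_3)\le C(\beta-2)^2 .
$$
Since $u_2'\ge-4$, we get $\sigma_2\le C(\beta-2)^2$ on $(0,r_3]$. The equation for $\chi$ then gives $\chi(r_3)\ge2-C(\beta-2)^2$. The last two bounds on $\chi(r_3)$ imply $2\le C(\beta-2)$. \qed

\medskip
\noindent{\bf Proof of (2).}
In this proof $\Lambda=N_1$ and $\delta=e^{-\Lambda/200}$. Constants are absolute, and $o(1)$ refers to $\Lambda\to\infty$ unless stated otherwise. By the result of \cite{CKL3,CKL4} quoted in the Introduction, we may assume that $2+\delta\le\beta\le\Lambda+4$.

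{\it Step 1. A scalar solution.}

For $\alpha\in(-\log4,-\log2)$, let $V$ be the radial solution of
$$
\Delta V=-2e^V(1-2e^V),\qquad V(0)=\alpha .
$$
It decreases strictly to $-\infty$. Define $R$ by $e^{V(R)}=\frac14$. Then $R$ is continuous in $\alpha$, and it tends to $0$ and $\infty$ at the two ends of the interval. Choose $[\alpha_-,\alpha_+]$ on which $1.3\Lambda\le R\le2.7\Lambda$, with $R(\alpha_-)=1.3\Lambda$ and $R(\alpha_+)=2.7\Lambda$. Put $r_2=R+\Lambda/10$.

The function $z=rV'+1+r(1-2e^V)$ satisfies $z'=1-2e^Vz$ and $z(0)=1$. So $0<z\le2$ on $[0,R]$, and $0<z\le2+r-R$ afterwards. Hence $V'\le-\frac14$ on $[R,r_2]$, and then $z(r_2)=r_2-R+O(1)$. This gives
\begin{equation}\label{V}
V(r_2)\le-\log4-\Lambda/40,\qquad r_2V'(r_2)=-R+O(1).
\end{equation}

{\it Step 2. The solution on $(0,r_2]$.}

Let $\gamma\in[0.15,\Gamma]$, where $\Gamma$ is a large absolute constant. Put
$$
U(r)=2\Lambda\log(r/r_2)-\tfrac12\big(V(r)-V(r_2)\big)-\gamma\Lambda .
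$$
Since $V$ is decreasing and $r_2\le2.8\Lambda$, for $t\le r_2$ we have
\begin{equation}\label{U}
1.001(r_2-t)+U(t)\le(0.0028+0.8-2\log1.4-0.15)\Lambda\le-0.019\Lambda .
\end{equation}
Let $u$ be the radial solution of \eqref{sys} with $u_1-U\to0$ and $u_2-V\to0$ as $r\to0$. As long as both differences are at most $10^{-4}$ in absolute value,
$$
|\Delta(u_2-V)|\le1.001^2|u_2-V|+Ce^U,\qquad|\Delta(2u_1+u_2-2U-V)|\le Ce^U .
$$
Here we used that $|8x^2-2x|\le1.001^2$ for $0\le x\le\frac12e^{10^{-4}}$. A radial $\phi$ with zero initial data satisfies $|\phi(r)|\le\int_0^r(r-t)|\Delta\phi|\,dt$. So Gronwall's inequality and \eqref{U} give
$$
|u_2-V|(r)\le C\int_0^re^{1.001(r-t)+U(t)}dt\le C\Lambda e^{-0.019\Lambda}.
$$
It follows that $u$ exists on $(0,r_2]$. Moreover, both differences, and their derivatives multiplied by $r$, are $o(1)$ there. By \eqref{V} and \eqref{psi}, at $r=r_2$ we have
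\begin{equation}\label{data}
\begin{gathered}
u_1=-\gamma\Lambda+o(1),\qquad u_2\le-\Lambda/40,\qquad m_2=R/2+O(1),\\
Y=1.9\Lambda-R/2+O(1)\in[0.5\Lambda,1.3\Lambda].
\end{gathered}
\end{equation}

{\it Step 3. Shooting for $r\ge r_2$.}

We continue $(u,Z)$ by \eqref{first} with
$$
\sigma_1=e^{u_1},\qquad\sigma_2=\min\{e^{u_2},B\},\qquad B(r)=e^{-\Lambda/50}(r_2/r)^{2+\delta}.
$$
We stop at the first radius $r_e\le\infty$ where $Y=-1$ or $\sigma_1Y=2$. Up to $r_e$ we have $\sigma_1<1$, since $\sigma_1=1$ would give $Y\le2$ and $u_1'<0$. By \eqref{Zpos}, $Z_a\le Cr$. Hence $|u'|\le C$, the solution exists up to $r_e$, and $\epsilon=o(1)$ uniformly.

Both exits are transversal. If $Y=-1$, then $Y'<0$. If $\sigma_1Y=2$, then $Y\ge2$, and \eqref{Y} gives
$$
(\sigma_1Y)'=\sigma_1\Big[Y\Big(\frac{Y-1}r+1-\sigma_2\Big)-1+\epsilon\Big]>0 .
$$
Let $\mathcal Q=[\alpha_-,\alpha_+]\times[0.15,\Gamma]$. The sets $O^-,O^+\subset\mathcal Q$ of parameters with exit at $Y=-1$ and at $\sigma_1Y=2$, respectively, are open and disjoint. Also $r_e:\mathcal Q\to(0,\infty]$ is continuous.

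Let $\gamma=0.15$. Up to $\min\{r_e,r_2+0.2\Lambda\}$, \eqref{Y} and \eqref{data} give $Y\ge0.2\Lambda$. So $\sigma_1\le10/\Lambda$ and $u_1'\ge0.9$ there. If $r_e>r_2+0.2\Lambda$, then $u_1$ would become positive, which is impossible. Hence this side of $\mathcal Q$ lies in $O^+$.

Let $\gamma=\Gamma$. Since $|u_1'|\le C$, for large $\Gamma$ we have $\sigma_1\le e^{-\Lambda}$ up to $\min\{r_e,r_2+2\Lambda\}$. So $\sigma_1Y=o(1)$ and $Y'=-1+o(1)$ there. Hence this side lies in $O^-$.

Define two functions on $\mathcal Q$ by
$$
\Phi_1={\rm dist}(\cdot,\mathcal Q\setminus O^+)-{\rm dist}(\cdot,\mathcal Q\setminus O^-),\qquad\Phi_2=m_2(r_e)-\tfrac23(\Lambda+\beta).
$$
Since $\sigma_2Z_2\le CrB$ and $\int_{r_2}^\infty rB=o(1)$, the function $\Phi_2$ is continuous, and $m_2(r_e)=R/2+O(1)$. So $\Phi_2<0$ for $\alpha=\alpha_-$ and $\Phi_2>0$ for $\alpha=\alpha_+$. The function $\Phi_1$ has opposite signs on the other two sides. By the Poincar\'e-Miranda theorem, $\Phi_1$ and $\Phi_2$ have a common zero. At this point $r_e=\infty$ and $m_2(\infty)=\frac23(\Lambda+\beta)$.

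{\it Step 4. This solution satisfies \eqref{sys} and \eqref{mixed}.}

Since $Y>-1$, \eqref{Y} gives $u_1'\ge\frac14$ whenever $\sigma_1\le\frac14$. So $u_1\ge u_1(r_2)$ on $[r_2,\infty)$, and $\sigma_1\ge\frac14$ for large $r$. Then $Y\le8$ for large $r$, and $u_1'-(1-2\sigma_1)\to0$ as $r\to\infty$. Hence $\sigma_1\to\frac12$.

Integrating \eqref{psi}, we obtain for $r\ge r_2$
$$
u_2(r)=u_2(r_2)-\tfrac12\big(u_1(r)-u_1(r_2)\big)-\beta\log(r/r_2)+O\big(\Lambda^2e^{-\Lambda/50}\delta^{-2}\big).
$$
The error term is $o(1)$. By \eqref{data} and $\beta\ge2+\delta$, we get $e^{u_2}\le B$. So $\sigma=e^u$ everywhere, and $u$ is an entire solution of \eqref{sys} which satisfies \eqref{mixed}. \qed

\end{document}
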